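# Siladić's theorem in any number of colours, by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konan generalised Siladić's partition theorem, and Dousse's two-colour refinement of it, to any number of colours. We give a short, self-contained bijective proof. The bijection is: halve the secondary parts, subtract a staircase, sort, and add the staircase back. Its bijectivity follows from one elementary lemma about integers, in which colours do not appear.

## 1. Introduction

### The theorem

Take colours $1,\dots,m$. For colours $a,b$, put $\delta_{ab}=1$ if $a\le b$ and $\delta_{ab}=0$ otherwise. There are two kinds of parts.

* A *primary part* $K_a$ has size $K\ge1$ and colour $a$.
* A *secondary part* $K_{ab}$ has an ordered pair of colours and size $K=2k+\delta_{ab}$, where $k\ge1$. Its *upper* and *lower halves* are $(k+\delta_{ab})_a$ and $k_b$.

As in [5, §2.3], define a relation $\gg$ on parts by

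$$
\begin{aligned}
K_a\gg L_b&\iff K-L\ge 1+\delta_{ab},\\
K_a\gg L_{bc}&\iff K-L\ge \delta_{ab}+\delta_{bc},\\
K_{ab}\gg L_c&\iff K-L\ge 1+\delta_{ab}+\delta_{bc},\\
K_{ab}\gg L_{ce}&\iff K-L\ge \delta_{ab}+2\delta_{bc}+\delta_{ce}.
\end{aligned}\tag{1}
$$

Let $\mathcal D$ be the set of finite sequences of parts $\nu_1,\nu_2,\dots$ with $\nu_i\gg\nu_{i+1}$ for all $i$.

Let $\mathcal C$ be the set of partitions into distinct primary parts, where parts of different colours count as distinct. List the parts by decreasing size, breaking ties by decreasing colour. Then $\mathcal C$ is the set of sequences of primary parts $(l_1)_{w_1},\dots,(l_s)_{w_s}$ with

$$
l_t-l_{t+1}\ge\delta_{w_tw_{t+1}}\qquad(1\le t<s).\tag{2}
$$

The *size* of a sequence of parts is the sum of their sizes. Its *word* is the concatenation of their colours, a secondary part contributing two letters. Write $\mathcal C_w$ and $\mathcal D_w$ for the sets of members of $\mathcal C$ and $\mathcal D$ with word $w$.

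**Theorem (Konan).** *For every word $w$ there is a size-preserving bijection $\mathcal D_w\to\mathcal C_w$. In particular, for all $n,n_1,\dots,n_m$, the number of members of $\mathcal D$ of size $n$ whose word contains each colour $a$ exactly $n_a$ times equals the number of partitions of $n$ with $n_a$ distinct parts of each colour $a$.*

The second sentence, which follows from the first by summing over $w$, is the main theorem of [5] (Theorems 1.4 and 2.5 there).

### Previous proofs

Siladić [7] found his identity for partitions into distinct odd parts by studying representations of $A_2^{(2)}$. Dousse reproved and refined it with $q$-difference equations [3]. By the same method she proved the counting statement above for $m=2$ [4], which gives Siladić's identity after a dilation.

Konan [5] proved the theorem for all $m$ with two iterative algorithms that move primary and secondary parts past one another. He shows that the outcome of each algorithm is independent of the order of the moves, that it lies in the right set, and that the two algorithms are mutually inverse. This takes eight propositions, four lemmas, five auxiliary functions and a final computation of both composites [5, §§3–4]. In [6] he extended the method to an arbitrary $\{0,1\}$-valued $\delta$ and stated the result word by word. I know of no other proof for general $m$.

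### What is new

The contribution is the proof, which occupies Sections 2 and 3 and quotes no earlier result. The map is defined in one step, as a sort, so there are no moves to analyse and no composites to compute. A single transitivity property, checked in four lines, gives both the bijectivity of the map and the positivity of the parts.

Section 4 is not needed for the proof. It shows that the argument also gives the main theorem of [6] and a closed formula that records the number of secondary parts. It also shows that the sort is the map computed by Konan's algorithm.

Some ingredients are borrowed. Subtracting a staircase and rearranging is the idea of Bressoud's proof of Schur's theorem [2]. Subtracting a minimal coloured partition is part of Alladi and Gordon's method of weighted words [1]. Konan also works with halves and with partial sums of $\delta$ along the word, and the reduced entries $x_t$ below are implicit in [5, Lemma 4.5].

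## 2. A sorting lemma

Fix integers $d_1,d_2,\dots$ with

$$
d_t-d_{t+1}\in\{0,1\}\quad\text{for all }t.\tag{3}
$$

A *block* is a *single* $[u]$ or a *double* $[v,v]$, where $u,v\in\mathbb Z$. A *row* is a finite sequence of blocks. Its entries occupy positions $1,2,3,\dots$, a double taking two positions. For each position $t$, define a relation $\succ_t$ on blocks by

$$
\begin{aligned}
{}[u]\succ_t[u']&\iff u>u',\\
[u]\succ_t[v,v]&\iff u\ge 2v+d_{t+1},\\
[v,v]\succ_t[u]&\iff 2v+d_{t+1}>u,\\
[v,v]\succ_t[v',v']&\iff v\ge v'.
\end{aligned}\tag{4}
$$

A row is *admissible* if $A\succ_tB$ whenever the block $A$ starts at position $t$ and $B$ is the next block.

**Lemma.**

(a) *In an admissible row, if the block $A$ starts at position $t$, then $A\succ_tC$ for every later block $C$.*

(b) *Every finite multiset of integers is the multiset of entries of exactly one admissible row.*

*Proof.* (a) Use induction on the number of blocks between $A$ and $C$. If there are none, the claim is the definition. Otherwise let $B$ be the block after $A$. It starts at $t'=t+1$ if $A$ is a single, and at $t'=t+2$ if $A$ is a double. We have $A\succ_tB$, and $B\succ_{t'}C$ by induction.

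If $B$ and $C$ are of the same kind, the entry of $C$ is at most that of $B$, so $A\succ_tB$ implies $A\succ_tC$. In the other four cases, (3) and (4) give

$$
\begin{array}{ccc|l}
A&B&C&\\ \hline
{[u]}&[u']&[v,v]& u\ge u'+1\ge 2v+d_{t+2}+1\ge 2v+d_{t+1}\\
{[u]}&[v,v]&[u']& u\ge 2v+d_{t+1}\ge 2v+d_{t+2}>u'\\
{[v,v]}&[v',v']&[u]& 2v+d_{t+1}\ge 2v'+d_{t+3}>u\\
{[v,v]}&[u]&[v',v']& 2v+d_{t+1}>u\ge 2v'+d_{t+3}\ge 2(v'-1)+d_{t+1}.
\end{array}
$$

The last line gives $v>v'-1$, that is, $v\ge v'$. So $A\succ_tC$ in every case.

(b) Define the *$t$-height* of $[u]$ to be $u$, and that of $[v,v]$ to be $2v+d_{t+1}-\frac12$. Different blocks have different $t$-heights. By (4), $A\succ_tB$ holds exactly when $A$ has greater $t$-height than $B$, or $A$ and $B$ are equal doubles.

Consider an admissible row with the given entries. By (a), its singles are distinct. So its blocks are forced: an integer of multiplicity $f$ forms $\lfloor f/2\rfloor$ doubles, and also one single if $f$ is odd. By (a) again, their order is forced:

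> if $t$ is the first free position, the next block is an unused block of greatest $t$-height.

Conversely, arrange these blocks by this rule. The block placed at $t$ has $t$-height at least that of its successor, and a tie occurs only between equal doubles. So the row is admissible. ∎

## 3. Proof of the theorem

The case of the empty word is trivial, so fix $w=w_1\cdots w_s$ with $s\ge1$. Define the *staircase* of $w$ by

$$
d_s=1,\qquad d_t=d_{t+1}+\delta_{w_tw_{t+1}}\quad(1\le t<s),\qquad d_t=0\quad(t>s).
$$

It satisfies (3). Given a sequence of parts with word $w$, replace each secondary part by its upper half followed by its lower half. Call the resulting sizes $l_1,\dots,l_s$, and put

$$
x_t=l_t-d_t\qquad(1\le t\le s).
$$

The size of the sequence is $\sum x_t+\sum d_t$.

**Step 1: the set $\mathcal C_w$.** Condition (2) and the positivity of the parts say that $x_1\ge\dots\ge x_s\ge0$. So $\mathcal C_w$ is identified with the set of multisets of $s$ non-negative integers.

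**Step 2: the set $\mathcal D_w$.** The halves of a secondary part in positions $t,t+1$ differ by $d_t-d_{t+1}$, which says that $x_t=x_{t+1}$. Sequences of parts with word $w$ therefore correspond bijectively to rows with entries $x_1,\dots,x_s$ such that

$$
x_t+d_t\ge1\qquad(1\le t\le s).\tag{5}
$$

A single $[u]$ at position $t$ stands for a primary part of size $u+d_t$. A double $[v,v]$ starting at $t$ stands for a secondary part of size $2v+d_t+d_{t+1}$. For two consecutive parts, the first starting at position $t$, the four conditions (1) read

$$
\begin{aligned}
(u+d_t)-(u'+d_{t+1})&\ge 1+d_t-d_{t+1},\\
(u+d_t)-(2v+d_{t+1}+d_{t+2})&\ge d_t-d_{t+2},\\
(2v+d_t+d_{t+1})-(u+d_{t+2})&\ge 1+d_t-d_{t+2},\\
(2v+d_t+d_{t+1})-(2v'+d_{t+2}+d_{t+3})&\ge d_t+d_{t+1}-d_{t+2}-d_{t+3}.
\end{aligned}
$$

After cancellation these are the four conditions (4). So $\mathcal D_w$ is identified with the set of admissible rows with $s$ entries that satisfy (5).

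**Step 3: an admissible row satisfies (5) if and only if its entries are non-negative.** Non-negative entries satisfy (5), because $d_t\ge1$ for $t\le s$. Conversely, (5) gives $x_s\ge0$. Since $d_{s+1}=0$, the row remains admissible when we append the block $[0,0]$. Apply part (a) of the Lemma with $C=[0,0]$. It gives $v\ge0$ for every double $[v,v]$, and $u\ge d_{t+1}\ge0$ for a single $[u]$ at any position $t$.

Thus $\mathcal D_w$ is the set of admissible rows of $s$ non-negative integers, and $\mathcal C_w$ is the set of multisets of $s$ non-negative integers. By part (b) of the Lemma, sorting the entries of a row is a bijection from the first set to the second. It preserves $\sum x_t$, and hence the size. ∎

**Example.** We run the inverse map on the example of [5, §3.2], which has two colours $a<b$.

$$
\begin{array}{l|cccccccccc}
\text{word }w&a&b&b&a&b&b&a&a&b&a\\ \hline
\text{member of }\mathcal C_w&24&17&11&10&9&8&6&5&4&4\\
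\text{staircase}&7&6&5&5&4&3&3&2&1&1\\
\text{difference}&17&11&6&5&5&5&3&3&3&3\\
\text{admissible row}&[17]&[5&5]&[11]&[3&3]&[3&3]&[6]&[5]\\
\text{row plus staircase}&[24]&[11&10]&[16]&[7&6]&[6&5]&[7]&[6]
\end{array}
$$

The corresponding member of $\mathcal D_w$ is $24_a,\,21_{bb},\,16_a,\,13_{bb},\,11_{aa},\,7_b,\,6_a$.

## 4. Complements

### 4.1. Counting the secondary parts

Write $(z;q)_k=(1-z)(1-zq)\cdots(1-zq^{k-1})$. I have not seen the following formula stated, although it could also be extracted from Konan's bijection.

**Corollary.** *Let $i+2j=n_1+\dots+n_m=s$. Consider the members of $\mathcal D$ with $i$ primary parts and $j$ secondary parts whose word contains each colour $a$ exactly $n_a$ times. Their generating function by size is*

$$
\frac{q^{\binom i2}\,(q;q)_s}{(q;q)_i\,(q^2;q^2)_j}\;\prod_{a=1}^m\frac{q^{\binom{n_a+1}2}}{(q;q)_{n_a}}.
$$

*Proof.* Fix $w$ and put $|d|=d_1+\dots+d_s$. By Section 3 and the Lemma, a member of $\mathcal D_w$ with $i$ primary and $j$ secondary parts amounts to a free choice of $i$ distinct singles and a multiset of $j$ doubles, all non-negative. The generating function of these members is therefore

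$$
\frac{q^{|d|+\binom i2}}{(q;q)_i\,(q^2;q^2)_j}
=\frac{q^{\binom i2}\,(q;q)_s}{(q;q)_i\,(q^2;q^2)_j}\cdot\frac{q^{|d|}}{(q;q)_s}.
$$

By Step 1, the last factor is the generating function of $\mathcal C_w$. Summing it over the words in question gives the generating function for $n_a$ distinct parts of each colour $a$, which is the product in the statement. ∎

### 4.2. The more general theorem of [6]

In [6], the colour set is arbitrary, $\delta$ is any $\{0,1\}$-valued function on pairs of colours, and $\mathcal D$ and $\mathcal C$ are defined by (1) and (2). The sizes $l_t$ of the primary parts and halves are either unrestricted integers, or all at least $\rho$, or all at most $\rho$, where $\rho\in\{0,1\}$. The assertion is again a size-preserving bijection $\mathcal D_w\to\mathcal C_w$.

Our translation of (1) and (2) used only the relation $d_t-d_{t+1}=\delta_{w_tw_{t+1}}$ for $t<s$, and the Lemma used only (3). This settles the unrestricted case. For the other two, we add a constant to $d_1,\dots,d_s$.

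* **All $l_t\ge\rho$.** Take $d_s=\rho$, and $d_t=0$ for $t>s$. Steps 1–3 apply unchanged, with $\rho$ on the right of (5).

* **All $l_t\le\rho$.** Take $d_1=\rho$, and $d_t=d_s$ for $t>s$. Then $\mathcal C_w$ is the set of multisets of $s$ non-positive integers, and every row with non-positive entries satisfies the bound. Conversely, an admissible row satisfying the bound has $x_1\le0$. Put $d_{-1}=d_0=1$, so that (3) still holds, and prepend $[0,0]$ in positions $-1,0$. The relation $[0,0]\succ_{-1}B$ says exactly that the entry of $B$ is non-positive. So the extended row is admissible, and part (a) of the Lemma, with positions numbered from $-1$, shows that all entries are non-positive.

In each case part (b) of the Lemma gives the bijection.

### 4.3. Konan's algorithm computes the sort

In the coordinates $x_t$, the map $\Psi:\mathcal D\to\mathcal C$ of [5, §3.2.2] replaces adjacent blocks $[v,v][u]$ with $v<u$ by $[u][v,v]$ for as long as possible, and then splits the doubles.

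These exchanges keep the singles in their original order, and likewise the doubles. Both orders are weakly decreasing by part (a) of the Lemma. At the end, an adjacent pair $[v,v][u]$ has $v\ge u$. An adjacent pair $[u][v,v]$ has $u\ge v$: either the two blocks were exchanged, or they started in this order, in which case part (a) and Step 3 give $u\ge2v\ge v$. So the final entries are sorted, and $\Psi$ is the bijection of Section 3.

## References

1. K. Alladi and B. Gordon, *Generalizations of Schur's partition theorem*, Manuscripta Math. **79** (1993), 113–126.
2. D. M. Bressoud, *A combinatorial proof of Schur's 1926 partition theorem*, Proc. Amer. Math. Soc. **79** (1980), 338–340.
3. J. Dousse, *A combinatorial proof and refinement of a partition identity of Siladić*, European J. Combin. **39** (2014); arXiv:1307.3213.
4. J. Dousse, *Siladić's theorem: weighted words, refinement and companion*, Proc. Amer. Math. Soc. **145** (2017), 1997–2009.
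5. I. Konan, *A bijective proof and generalization of Siladić's Theorem*, European J. Combin. **87** (2020); arXiv:1906.00089. Numbering refers to the arXiv version.
6. I. Konan, *Weighted words at degree two, I: Bressoud's algorithm as an energy transfer*, Ann. Inst. Henri Poincaré D **9** (2022), 605–642; arXiv:2001.10927.
7. I. Siladić, *Twisted $\mathfrak{sl}(3,\mathbb C)^\sim$-modules and combinatorial identities*, Glas. Mat. Ser. III **52(72)** (2017), 53–77.
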